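\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{prf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Polar Varieties, Bertini's Theorem and Real Equation Solving:
A short proof in the hypersurface case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bank, Giusti, Heintz and Mbakop showed how to find a point on every connected
component of a smooth compact real hypersurface in time polynomial in the
input length, the degree of the equation and the {\em real degree\/} of its
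polar varieties. Their algorithm calls two subroutines: one factors univariate
polynomials, the other decides whether a multivariate polynomial has a real
zero.

We give a short proof of this theorem which relies on no earlier elimination
algorithm. By Bertini's theorem, the positive-dimensional polar varieties of a
real component of the hypersurface are irreducible and real. It is therefore
enough to separate the components once, and to abandon any component whose
polar varieties exceed the given degree bound. The passage from one polar
variety to the next is an explicit determinant formula. The second subroutine
turns out to be unnecessary.
\end{abstract}

\section{Introduction}

This article is concerned with the main theorem of Bank, Giusti, Heintz and
Mbakop \cite{BGHM}. Let $f\in\Q[X_1,\ldots,X_n]$ have degree at most $d$ and
be given by a straight-line program of length $L$. Suppose that its real zero
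set $V$ is non-empty and compact, that the gradient of $f$ has no zero on $V$,
and that the variables are in generic position. The task is to find a point on
each connected component of $V$. General methods do this with $d^{O(n)}$
arithmetic operations (see \cite{BPR}). The bounds of \cite{BGHM} depend
instead on the polar varieties of $f$. The first of them, Theorem~8 of that
paper, says:

\medskip
{\em An arithmetic network of size $(nd\delta L)^{O(1)}$ performs this task,
where $\delta$ bounds the degrees of the polar varieties.}
\medskip

The main result, Theorem~12 there, counts only those components of the polar
varieties which contain real points. It allows {\em extended\/} networks,
which may call the two subroutines mentioned in the abstract at polynomial
cost:

\medskip
{\em An extended arithmetic network of size $(nd\delta^*L)^{O(1)}$ performs
this task, where $\delta^*$ bounds the real degrees of the polar varieties.}
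\medskip

The original proof runs the elimination procedure of \cite{GHMMP,GHHMMP} along
the chain of polar varieties. At each of the $n$ levels it factors a
multivariate eliminating polynomial with the help of Hilbert's irreducibility
theorem, tests every factor for real zeros, and rebuilds a short straight-line
program for the factors that pass. The elimination procedure, now called the
Kronecker solver, has since been much simplified by working with curves
\cite{GLS,HMW}. A self-contained account is \cite{DL}, and a recent one is
\cite{GHMPPP}. These works concern the complex degree, so substituting them in
\cite{BGHM} still leaves the non-real components to be removed at every level.

We prove both statements, as Theorems~\ref{complex} and~\ref{main} below. The
argument is shorter for three reasons.

\begin{itemize}
\item Nothing has to be removed at the intermediate levels. Compactness makes
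the Gauss map of a real component dominant, so Bertini's theorem applies to it
(Theorem~\ref{structure}). Hilbert's theorem is not needed.

\item Real components do not have to be recognized in advance. The number
$\delta^*$ is a parameter of the network, and a component that produces more
than $\delta^*$ points at an intermediate level cannot be real. Hence the test
for real zeros of multivariate polynomials is never called.

\item The elimination step goes directly from one finite set to the next
(Lemma~\ref{step}). A single identity between norms gives the new points and
rejects the singular ones. No parametrization of the connecting curve is
constructed.
\end{itemize}

Apart from basic algebraic geometry, including the theorems of B\'ezout and
Bertini, we use only standard algorithms for matrices and univariate
polynomials. We make no attempt to reach the small exponents of
\cite{GLS,GHMPPP}.

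Several ingredients come from earlier work. The use of polar varieties is that
of \cite{BGHM}. Adding one equation at a time by means of Newton lifting is
due to \cite{GHMMP,GHHMMP}, and lifting only a curve to \cite{GLS,HMW}.
Reading coordinates from a first-order perturbation is an idea of Kronecker
which is also used in \cite{GLS}. Norms over a lifted fiber appear in
\cite{JKSS}. Lemma~\ref{split} is Kaltofen's reduction of bivariate to
univariate factorization \cite{Kal}. The derivation of smoothness from
Kleiman's theorem is pointed out in \cite{BGHSS}. We are not aware of an
earlier application of Bertini's irreducibility theorem to the real degree.
The companion paper \cite{BGHMM} detects real components under an additional
assumption on the lifting fibers. For complete intersections and non-compact
varieties, with bounds in terms of complex degrees, see \cite{BGHM2,SS}.

\section{Polar Varieties}

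Unless stated otherwise, the {\em components\/} of a variety defined over $\Q$
are its irreducible components over $\Q$. A bar denotes Zariski closure in
$\C^n$. The degree of an equidimensional variety is the number of points in
which it meets a general affine subspace of complementary dimension.

Let $f\in\Q[X_1,\ldots,X_n]$ be non-constant, with real zero set $V$. Put
$g_0:=f$, $g_j:=\partial f/\partial X_j$ and $\Delta:=g_1^2+\cdots+g_n^2$. For
$0\le i<n$ let
\[
U:=\{x\in\C^n \mid f(x)=0,\ df_x\ne0\},\qquad
U_i:=U\cap\{g_1=\cdots=g_i=0\}.
\]

\begin{definition}[\cite{BGHM}]
The $i$-th polar variety is $W_i:=\overline{U_i\cap\{\Delta\ne0\}}$. A
component of $W_i$ is called real if it has a smooth real point. The union of
the real components is denoted by $W_i^*$, and $\delta_i^*:=\deg W_i^*$ is the
real degree of $W_i$.
\end{definition}

We shall compute only with linear sections of these varieties. Let
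$E_k:=\{X_1=\cdots=X_k=1\}$, with $E_0:=\C^n$. Whenever an index $i$ is given
we write $r:=n-1-i$, and we put
\[
S_i:=U_i\cap E_r\quad(i\le n-1),\qquad
\Gamma_i:=\overline{U_i\cap E_{r-1}}\quad(i\le n-2).
\]
The set $\Gamma_i$ connects two consecutive sections:
\begin{equation}\label{link}
S_i=\Gamma_i\cap U\cap\{X_r=1\},\qquad
S_{i+1}=\Gamma_i\cap U\cap\{g_{i+1}=0\}.
\end{equation}
Let $\nu:U\to\PP^{n-1}$, $x\mapsto[df_x]$, be the Gauss map. Then
$U_i=\nu^{-1}(\Lambda_i)$, where $\Lambda_i$ is the subspace of codimension
$i$ spanned by the forms $X_{i+1},\ldots,X_n$.

We use Bertini's theorems in the following form. Let $Z$ be a smooth
irreducible complex variety, $\varphi:Z\to\PP^m$ a morphism and $\Lambda$ a
general linear subspace of codimension $k$. Then
\begin{itemize}
\item[(B1)] $\varphi$ is transversal to $\Lambda$ \cite{Kle};
\item[(B2)] if $k<\dim\varphi(Z)$, then $\varphi^{-1}(\Lambda)$ is irreducible
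over $\C$ \cite[Theorem~3.3.1]{Laz}.
\end{itemize}

The theorems of \cite{BGHM} assume sufficiently generic variables. The next
proposition lists the generic properties that we need.

\begin{proposition}\label{generic}
For all coordinate systems in a non-empty Zariski open subset of $GL_n(\C)$
the following conditions hold, the first two for $i\le n-1$ and the last two
for $i\le n-2$.
\begin{itemize}
\item[\rm(G1)] The differentials $dg_0,\ldots,dg_i$ are independent at every
point of $U_i$, and $W_i=\overline{U_i}$.
\item[\rm(G2)] The projective closures of $W_i$ and $E_r$ meet only in $S_i$,
and they meet transversally.
\item[\rm(G3)] The function $X_r$ is injective on $\Gamma_i\cap\{g_{i+1}=0\}$
and is a local coordinate on $\Gamma_i$ at every point of $S_{i+1}$.
\item[\rm(G4)] If $K$ is a $\C$-irreducible component of $U$, then
$K\cap E_{n-2}$ is irreducible over $\C$. If $\nu$ is dominant on $K$, then
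$K\cap U_i$ is irreducible over $\C$ as well.
\end{itemize}
\end{proposition}

\begin{prf}
Closures, smoothness and irreducibility of fibers vary constructibly in
algebraic families \cite[\S9]{EGA}. So the conditions define a constructible
subset of $GL_n(\C)$, and it suffices to satisfy them by successive general
choices.

The sets $U_i$ depend only on the flag $(\Lambda_i)$. For a general flag,
(B1) and (B2) applied to $\nu$ give the first half of (G1) and the second half
of (G4). In particular $U_i$ is empty or smooth of dimension $r$.

Fix such a flag. The coordinate systems belonging to it are
\[
X_k'=b_{kk}X_k+\cdots+b_{kn}X_n,\qquad b_{kk}\ne0,\quad 1\le k\le n .
\]
For a diagonal matrix $b$ the polynomial $\Delta$ becomes
$\sum_j b_{jj}^{-2}g_j^2$. Hence its non-vanishing at a given point of $U$ is a
non-empty open condition on $b$. Taking one point on each $\C$-irreducible
component of each $U_i$ gives the second half of (G1).

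Now choose the rows of $b$ one after another. When the first $k-1$ rows have
been chosen, $E_{k-1}$ is determined and $X_k,\ldots,X_n$ are affine
coordinates on it. The next row is a general linear form in these coordinates,
so $E_k$ is a general hyperplane of $E_{k-1}$. Thus each $E_k$ is a general
affine subspace of codimension $k$. The first half of (G4) follows from (B2).
Condition (G2) follows from (B1) and from the fact that the complement of
$U_i$ in its projective closure has dimension less than $r$.

By (G1) and (G2), the set $\Gamma_i$ is empty or a curve, and it is smooth at
the finitely many points of $S_{i+1}$. By (\ref{link}),
$\Gamma_i\cap\{g_{i+1}=0\}$ is the finite set
$S_{i+1}\cup(\Gamma_i\setminus U)$. These sets depend only on the flag and on
$E_{r-1}$, so they are fixed before row $r$ is chosen. A general linear form
separates finitely many given points and is non-constant on finitely many
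given tangent lines. This is (G3).
\end{prf}

From now on the variables are in {\em generic position}, meaning that
(G1)--(G4) hold. A general rational change of coordinates achieves this and
adds $O(n^2)$ steps to a program for $f$. Note that $W_{n-1}=S_{n-1}$ is then
finite.

Let $H$ be a component of $W_0=\overline U$, or a union of components, and put
$H_i:=\overline{H\cap U_i}$. Since $U$ is smooth, distinct components of $W_0$
do not meet in $U$. Hence $H\cap U_i$ is open and closed in $U_i$, and $H_i$
is a union of components of $W_i$. By (G2) and B\'ezout's theorem,
\begin{equation}\label{count}
|H\cap S_i|=\deg H_i .
\end{equation}

\begin{theorem}\label{structure}
Suppose that $V$ is compact and contained in $U$. Then $W_{n-1}^*$ meets every
connected component of $V$. If $H$ is a component of $W_0$ with a real point
and $0\le i\le n-2$, then $H_i$ is a single real component of $W_i$, and
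therefore
\[
|H\cap S_i|\le\delta_i^* .
\]
\end{theorem}

\begin{prf}
A real point of $W_i$ lies in $U_i$ and is smooth by (G1). So a component of
$W_i$ is real as soon as it has a real point.

Let $M$ be a connected component of $V$. A non-zero real linear form $\ell$
attains its maximum on $M$ at some point $x$, and there $\nu(x)=[\ell]$. For
$\ell=X_n$ we obtain a point of $M\cap U_{n-1}$, which proves the first
assertion.

If $H$ has a real point, then it contains some $M$, because $H\cap V$ is open
and closed in $V$. Thus $H_i$ has a real point. Moreover $\nu(H\cap U)$
contains $\PP^{n-1}(\R)$, which is Zariski dense in $\PP^{n-1}$. So $\nu$ is
dominant on one of the $\C$-irreducible components $K$ of $H\cap U$, and hence
on all of them, since they are conjugate over $\Q$. By (G4) the sets
$K\cap U_i$ are irreducible over $\C$. They too are conjugate, so $H_i$ is
irreducible over $\Q$. The inequality now follows from (\ref{count}).
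\end{prf}

\section{Algorithms and Complexity}

As in \cite{BGHM}, we work with arithmetic networks over $\Q$, in which
arithmetic operations, sign tests and selections have unit cost. We describe
procedures whose loops and arrays are bounded in terms of the given
parameters. Unrolling them yields networks, with polynomial overhead. Their
outputs are lists of rational numbers, and such a list is in particular a
straight-line program in $\Q$, the output format of \cite{BGHM}.

The following standard tasks have polynomial cost (see \cite{BPR}): solving
linear systems; greatest common divisors, modular inverses and Chinese
remainders of univariate polynomials; counting the real roots of such a
polynomial; and listing their Thom codes, that is, the signs of its
derivatives at each real root \cite{CR}. A determinant over a commutative ring
takes polynomially many ring operations \cite{Ber}.

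Throughout, $f$ has degree at most $d$ and is given by a division-free
straight-line program $\beta$ of length at most $L$. By the product rule, its
first and second partial derivatives can be evaluated in any commutative
$\Q$-algebra with $O(n^2L)$ operations.

A {\em geometric solution\/} of a finite set $S\subset\C^n$ consists of a
monic square-free polynomial $q\in\Q[Y]$ and a vector $p=(p_1,\ldots,p_n)$ of
polynomials in $\Q[Y]$ of smaller degree, such that $u\mapsto p(u)$ maps the
roots of $q$ bijectively onto $S$. The components of $S$ correspond to the
irreducible factors of $q$. The real points correspond to the real roots,
because $p$ commutes with complex conjugation.

We begin with the bound in terms of the complex degree.

\begin{theorem}\label{complex}
For all positive integers $n,d,\delta,L$ there is an arithmetic network of
size $(nd\delta L)^{O(1)}$ with the following property. Suppose that the
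variables are in generic position for $f$ and that $\deg W_i\le\delta$ for
$1\le i<n$. From $\beta$ the network decides whether $W_{n-1}$ is empty or
zero-dimensional, and it computes a geometric solution $(q,p)$ of $W_{n-1}$
and the Thom codes of the real roots of $q$, if any.
\end{theorem}

All the elimination is done by the following lemma. Its procedure does not
need an equation of $H$.

\begin{lemma}\label{step}
Let $H$ be a union of components of $W_0$, let $0\le i\le n-2$, and let
$D:=|H\cap S_i|$. Then $H\cap S_{i+1}$ has at most $dD$ points. From $\beta$
and a geometric solution $(q,p)$ of $H\cap S_i$ one can compute, with
$(ndDL)^{O(1)}$ operations, a geometric solution of $H\cap S_{i+1}$ in which
the point $x$ corresponds to the root $x_r-1$.
\end{lemma}

\begin{prf}
If $D=0$, then $H_i$ is empty by (\ref{count}) and there is nothing to do.
Otherwise put $T:=X_r-1$ and $g:=g_{i+1}$. The curve
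$C:=\overline{H\cap U_i\cap E_{r-1}}$ is a union of components of $\Gamma_i$,
and the set we want is $C\cap U\cap\{g=0\}$.

\smallskip
{\em The norm.} By (G2), the projective closure of $C$ meets the hyperplane
$T=0$ transversally in the $D$ points of $H\cap S_i$, and nowhere else. As
they do not meet at infinity, we have $\|x\|=O(1+|T(x)|)$ on $C$. So
$T:C\to\C$ is a proper branched covering with $D$ sheets. Let
$\xi_1(\tau),\ldots,\xi_D(\tau)$ be its fiber over $\tau$, listed with
multiplicities. For a polynomial $G$ of degree at most $d$ put
\[
N_G(\tau):=\prod_{k=1}^D G(\xi_k(\tau)).
\]
This function is continuous, holomorphic outside a finite set, and
$O(|\tau|^{dD})$ at infinity. Hence it is a polynomial of degree at most $dD$.
Define polynomials $R$ and $B_G$, again of degree at most $dD$, by
\begin{equation}\label{norm}
N_{g+\eps G}\equiv R+\eps B_G \pmod{\eps^2}.
\end{equation}
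Here $R=N_g$ is not zero, because $g$ has finitely many zeros on $C$.

\smallskip
{\em Reading off the points.} Let $\tau$ be a root of $R$, and number its
fiber so that $g(\xi_1)=0$. Expanding the product in (\ref{norm}) gives
\begin{equation}\label{key}
B_G(\tau)=G(\xi_1)\prod_{k\ge2}g(\xi_k)=G(\xi_1)\,B_1(\tau).
\end{equation}
If $B_{g_j}(\tau)\ne0$ for some $j\ge1$, then $g_j(\xi_1)\ne0$, so
$\xi_1\in H\cap S_{i+1}$. Conversely, let $\xi_1\in H\cap S_{i+1}$. By (G3) it
occurs only once in its fiber and is the only zero of $g$ there. So
$B_1(\tau)\ne0$, and then $B_{g_j}(\tau)\ne0$ for some $j$. Consequently, if
$R_0$ is the monic square-free part of $R$, the required geometric solution is
\[
\tilde q:=\frac{R_0}{\gcd(R_0,B_{g_1},\ldots,B_{g_n})},\qquad
\tilde p_j:=B_{X_j}\,B_1^{-1}\bmod\tilde q .
\]
In particular $|H\cap S_{i+1}|\le\deg R\le dD$.

\smallskip
{\em Computing the norm.} It remains to find $R$ and $B_G$ for the $2n+1$
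polynomials $G=1,X_j,g_j$. By the degree bound it suffices to find them modulo
$T^{dD+1}$. Let $A:=\Q[Y]/(q)$ and
\[
F:=(g_0,\ldots,g_i,X_1-1,\ldots,X_r-1).
\]
By (G1) and (G2), the Jacobian matrix $J$ of $F$ at $p\in A^n$ is invertible
over $A$. Starting from $\gamma:=p$, repeat $dD$ times the assignment
\begin{equation}\label{newton}
\gamma\longleftarrow\gamma-J^{-1}\bigl(F(\gamma)-(0,\ldots,0,T)\bigr),
\end{equation}
computing in $A[T]/(T^{dD+1})$. The error $F(\gamma)-(0,\ldots,0,T)$ is
initially divisible by $T$. It gains a factor $T$ at each repetition, because
the Jacobian at $\gamma$ is congruent to $J$ modulo $T$. At a root $u$ of $q$,
the final $\gamma$ therefore specializes to the truncated Taylor series of the
sheet of $C$ through $p(u)$.

Consider the $D\times D$ matrix of multiplication by $(g+\eps G)(\gamma)$ in
the basis $1,Y,\ldots,Y^{D-1}$, with entries in
$\Q[T,\eps]/(T^{dD+1},\eps^2)$. Evaluation at the roots of $q$ diagonalizes
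it. Its determinant is thus the product of the values of $g+\eps G$ on the $D$
sheets, which is $R+\eps B_G$. Altogether we have made $(ndDL)^{O(1)}$
operations in $\Q$-algebras of dimension $O(dD^2)$.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{complex}]
By (G2), the points of $S_0$ are the $(1,\ldots,1,u)$ for which $u$ is a simple
root of $f(1,\ldots,1,Y)$. Interpolation and greatest common divisors give the
monic square-free polynomial $q_0$ with these roots, and hence a geometric
solution of $S_0$. Apply Lemma~\ref{step} with $H=W_0$ for $i=0,\ldots,n-2$.
By (\ref{count}) we always have $D=\deg W_i\le\max(d,\delta)$. The result is a
geometric solution $(q,p)$ of $S_{n-1}=W_{n-1}$, and this set is empty exactly
when $q=1$. Finally compute the Thom codes.
\end{prf}

We turn to the real degree. In an {\em extended\/} network, factoring a
polynomial of degree $D$ in $\Q[Y]$ is charged $D^{O(1)}$. This is the only
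subroutine we shall use. In order to treat the components of $W_0$ separately,
we must distribute the points of $S_0$ among them.

\begin{lemma}\label{split}
Let $n\ge2$. An extended network of size $(ndL)^{O(1)}$ computes from $\beta$
geometric solutions of the sets $H\cap S_0$, where $H$ runs through the at
most $d$ components of $W_0$.
\end{lemma}

\begin{prf}
Use the coordinates $T=X_{n-1}-1$ and $Y=X_n$ on the plane $E_{n-2}$. By (G4)
and conjugation, the curve $\overline{H\cap U\cap E_{n-2}}$ is the zero set of
an irreducible polynomial $h\in\Q[T,Y]$ of degree at most $d$. By (G2), the
roots of $h(0,Y)$ are simple and give the non-empty set $H\cap S_0$.

Factor $q_0$. Each irreducible factor $w$ divides $h(0,Y)$ for exactly one
$H$, and we recover $h$ from $w$ as follows. Run (\ref{newton}) with $i=0$
over $\Q[Y]/(w)$ to precision $T^{d^2+1}$, and let $\eta$ be the last
coordinate of the result. By solving linear systems over $\Q$, find a non-zero
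$P\in\Q[T,Y]$ of least total degree such that
\[
P(T,\eta)\equiv0\pmod{T^{d^2+1}} .
\]
Since $h$ satisfies this congruence, $\deg P\le\deg h\le d$. At a point
$(0,u)$ with $w(u)=0$, the curves $P=0$ and $h=0$ have intersection
multiplicity greater than $d^2$. By B\'ezout's theorem $P$ and $h$ have a
common factor, so $P$ is a constant multiple of $h$. Do this for every $w$,
make the polynomials $P(0,Y)$ monic, and delete repetitions.
\end{prf}

We can now prove the main theorem of \cite{BGHM}.

\begin{theorem}\label{main}
For all positive integers $n,d,\delta^*,L$ there is an extended arithmetic
network of size $(nd\delta^*L)^{O(1)}$, whose only subroutine is univariate
factorization, with the following property.

Let $f\in\Q[X_1,\ldots,X_n]$ be non-constant, of degree at most $d$, and given
by a division-free straight-line program $\beta$ of length at most $L$.
Suppose that its real zero set $V$ is non-empty and bounded, that $df$ has no
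zero on $V$, that the variables are in generic position, and that
$\delta_i^*\le\delta^*$ for $0\le i<n$. Then the network computes from $\beta$
the coefficients of univariate polynomials $q,p_1,\ldots,p_n$ over $\Q$ such
that
\begin{itemize}
\item[\rm(i)] $\deg q=\delta^*_{n-1}$;
\item[\rm(ii)] $\deg p_j<\delta^*_{n-1}$ for $1\le j\le n$;
\item[\rm(iii)] every connected component of $V$ contains a point
$(p_1(u),\ldots,p_n(u))$ with $u\in\R$ and $q(u)=0$.
\end{itemize}
It also computes the Thom codes of all real roots of $q$.
\end{theorem}

\begin{prf}
The network carries out the following steps. (For $n=1$ we have $S_0=W_{n-1}$,
and it applies Step~3 directly to the geometric solution of $S_0$.)
\begin{enumerate}
\item Compute the sets $H\cap S_0$ by Lemma~\ref{split}.
\item For each $H$ and for $i=0,\ldots,n-2$ in turn: if
$|H\cap S_i|>\delta^*$, abandon $H$; otherwise compute $H\cap S_{i+1}$ by
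Lemma~\ref{step}.
\item For each remaining $H$, factor the polynomial describing $H\cap S_{n-1}$
and keep the irreducible factors that have a real root. Let $q$ be the product
of all factors kept. Combine their parametrizations into $p_1,\ldots,p_n$ by
Chinese remaindering, and compute the Thom codes.
\end{enumerate}

Lemma~\ref{step} is applied at most $nd$ times, always with $D\le\delta^*$.
Step~3 handles at most $d$ polynomials, each of degree at most $d\delta^*$.
This gives the bound on the size. The factors in Step~3 are pairwise coprime,
because the sets $H\cap S_{n-1}$ are disjoint and, by (G3), $X_1-1$ is
injective on $S_{n-1}$.

Each factor kept describes a component of $W_{n-1}$ with a real point.
Conversely, such a component lies in some $H$ with a real point, and by
Theorem~\ref{structure} this $H$ is never abandoned. Hence $(q,p)$ is a
geometric solution of $W_{n-1}^*$. This gives (i) and (ii), and (iii) is the
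first assertion of Theorem~\ref{structure}.
\end{prf}

\end{document}
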